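\documentclass{amsart}
\usepackage{latexsym,amssymb}
\def\proof{\medskip\noindent{\sc Proof. }}
\def\EOP{\hfill$\Box$\medskip}
\def\FF{{\mathbb F}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{qn}{Question}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{rk}{Remark}[section]
\begin{document}

\title{Cohen-Macaulay Permutation Invariants in Each Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the permutation groups $G\le S_n$ and primes $p$ for which the ring of invariants $k[x_1,\dots ,x_n]^G$ is Cohen-Macaulay over a field $k$ of characteristic $p$. For $p=2$ and $p=3$, this happens exactly when the transpositions, double transpositions and 3-cycles in $G$ generate a subgroup of index prime to $p$. For every odd $p$, it happens exactly when $G$ has a subgroup of index prime to $p$ which is a product, on disjoint sets, of groups of four explicit types. Earlier group-theoretic criteria treated all fields simultaneously (Blum-Smith and Marques [BM]) or assumed that $p^2$ does not divide $|G|$ (Kemper [Ke2]).

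The same conditions decide whether the quotient complex $\Delta (B_n)/G$ is Cohen-Macaulay over $k$. We also show that Serre's condition $({\rm S}_{2p-1})$ already forces a ring of permutation invariants to be Cohen-Macaulay, we extend the classification to monomial groups, and we determine which rings of permutation invariants are $F$-rational.
\end{abstract}

\maketitle

\section{Introduction}\label{introsec}

Let $G$ be a subgroup of the symmetric group $S_n$, let $k$ be a field of characteristic $p>0$, and let $R=k[x_1,\dots ,x_n]$. The group $G$ permutes the variables of $R$, giving a ring of invariants $R^G$. It also permutes the chains of proper nonempty subsets of $[n]=\{ 1,\dots ,n\}$, which are the faces of the order complex $\Delta (B_n)$ of the Boolean algebra. The orbits of these chains are the cells of a quotient complex $\Delta (B_n)/G$. The ring $R^G$ is Cohen-Macaulay exactly when it is a free module over the symmetric polynomials. This always holds if $p$ does not divide $|G|$ (see [HE]), but it fails for the group generated by a 4-cycle when $p=2$ (see [Be]). We ask for which pairs $(G,p)$ it holds.

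Garsia and Stanton showed in [GS] how to pass from a shelling of $\Delta (B_n)/G$ to a basis of the ring of invariants, and Reiner proved in the appendix to [He2] that $R^G$ is Cohen-Macaulay whenever $\Delta (B_n)/G$ is Cohen-Macaulay over $k$. Reiner shelled the quotients by the alternating group and by the diagonal $S_m\le S_{2m}$ in [Re], and Hersh shelled the quotient by $S_2\wr S_m$ in [He1]. Blum-Smith and Marques [BM] then found all groups whose invariants are Cohen-Macaulay over every field. Less was known for a fixed prime. Ellingsrud and Skjelbred [ES] treated cyclic $p$-groups. Kemper gave necessary conditions in [Ke1], [Ke3], and he computed the depth of $R^G$ in [Ke2] when $p^2$ does not divide $|G|$. Campbell and Wehlau [CW] gave an algorithm which finds the bad primes of a given $G$ by constructing secondary invariants. For finite linear groups in general, Kemper describes a group or representation theoretic criterion as ``one of the holy grails in modular invariant theory'' [Ke4].

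We shall give such a criterion for all permutation groups and all primes. Let $N$ be the normal subgroup of $G$ generated by its transpositions, double transpositions and 3-cycles. Our main result, Theorem \ref{main}, says for $p=2$ and $p=3$ that {\it $R^G$ is Cohen-Macaulay if and only if $p$ does not divide $[G:N]$}. This statement is false for every $p\ge 5$. For all odd $p$, the theorem says that {\it $R^G$ is Cohen-Macaulay if and only if $G$ has a subgroup of index prime to $p$ which is a product of basic groups with disjoint supports}. The four types of basic group are listed in Definition \ref{basic} below. The same conditions are equivalent to the Cohen-Macaulay property for $\Delta (B_n)/G$ over $k$.

Section \ref{lcsec} expresses the local cohomology of $R^G$ in terms of the links in $\Delta (B_n)/G$, using the degeneration method of Conca and Varbaro [CV]. In particular, it gives the converse to Reiner's theorem. Section \ref{obsec} finds two kinds of link with cohomology below the top degree. The first is a topological form of an obstruction due to Kemper, and the second refines an argument of [BM] so that it works at the prescribed prime 2. The central step is in Section \ref{structsec}, where we show for odd $p$ that a group which avoids the first obstruction has its Sylow $p$-subgroups inside products of basic groups. This step does not use the classification of finite simple groups. Section \ref{mainsec} assembles the main theorem, and Section \ref{appsec} applies it to monomial groups and to $F$-rationality.

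We finish the introduction by fixing notation and stating the known results on which we rely. The {\bf support} of a permutation, or of a permutation group, is the set of points that it moves. For $H\le S_m$, let $H^{(2)}\le S_{2m}$ denote $H$ acting simultaneously on two copies of $[m]$. Let $\Aff_p\le S_p$ be the group of maps $z\mapsto uz+v$ of $\FF_p$ with $u\ne 0$. For odd $p$, let $\Aff_p^+$ be the subgroup in which $u$ is a square. It consists of the even permutations in $\Aff_p$.

\begin{defn}\label{basic}
Let $p$ be odd. A permutation group is {\bf basic} if its action on its support is one of
$$\Aff_p^+,\qquad \Aff_p^{(2)},\qquad A_m,\qquad S_m^{(2)},$$
where $m=p^j$ for some $j\ge 2$. The supports have sizes $p$, $2p$, $m$ and $2m$, respectively.
\end{defn}

Let $\pi$ be a set partition of $[n]$ with $|\pi |$ blocks. Write $G_\pi$ for the group of elements of $G$ which map each block to itself. Let $\Sigma_\pi$ be the unit sphere in the space of vectors in ${\mathbb R}^n$ whose coordinates sum to zero on each block, and put
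$$X_\pi =\Sigma_\pi /G_\pi ,\qquad \dim X_\pi =n-|\pi |-1.$$
Cohomology of spaces and groups has coefficients in $k$, and $\tilde H^{-1}(\emptyset )=k$. For a permutation $g$, let $\pi (g)$ be the partition into its cycles, with fixed points as singleton blocks. For a vector $\alpha$, let $\pi (\alpha )$ be the partition in which $i$ and $j$ share a block when $\alpha_i=\alpha_j$.

Let $k[B_n]$ be the ring with a generator $y_U$ of degree $|U|$ for each nonempty $U\subseteq [n]$, and relations $y_Uy_{U'}=0$ for incomparable $U,U'$. By [Re], $k[B_n]^G$ is the face ring of the boolean cell complex $\Delta (B_n)/G$, in the sense of [St], with the variable $y_{[n]}$ adjoined. The complex is Cohen-Macaulay over $k$ exactly when this ring is Cohen-Macaulay. We write $\mm$ for the homogeneous maximal ideal of a graded ring.

\begin{prop}[Duval, Reiner]\label{duval}
For all $i$ and $d$,
$$\dim_k H^i_\mm (k[B_n]^G)_{-d}=\sum_\alpha \dim_k \tilde H^{i-|\pi (\alpha )|-1}(X_{\pi (\alpha )}),$$
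where $\alpha$ runs over representatives of the $G$-orbits of $n$-tuples of positive integers with sum $d$.
\end{prop}

This is Duval's extension [Du] of Hochster's formula to boolean cell complexes, in our notation. In that formula a face $\sigma$ contributes $\tilde H^{i-|\sigma |-1}({\rm lk}\, \sigma )$ to the $i$-th local cohomology of the face ring, once for each assignment of negative exponents to its vertices. A tuple $\alpha$ encodes a chain $\sigma\cup\{ [n]\}$ with positive multiplicities, namely the nonempty sets $\{ j:\alpha_j\ge r\}$ for $r\ge 1$. Then $|\sigma |=|\pi (\alpha )|-1$, the stabilizer of $\sigma$ is $G_{\pi (\alpha )}$, and its link in $\Delta (B_n)$ triangulates $\Sigma_{\pi (\alpha )}$. The link of its orbit is therefore $X_{\pi (\alpha )}$. Adjoining $y_{[n]}$ raises $i$ by one.

\begin{thm}[Blum-Smith and Marques]\label{bm}
The ring of invariants of $G$ is Cohen-Macaulay over every field if and only if $G=N$.
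\end{thm}

We use only the ``if'' direction, which is deduced in [BM] from a theorem of Lange [La]. To classify by basic groups we need only the cases $A_m$ and $S_m^{(2)}$, which go back to Reiner. The next statement is [Wi, Theorem 13.9].

\begin{thm}[Jordan]\label{jordan}
A primitive subgroup of $S_m$ which contains a $p$-cycle for a prime $p\le m-3$ contains $A_m$.
\end{thm}

Finally, we record two standard facts.

\begin{prop}\label{standard}
If $K\le G$ has index prime to $p$ and $R^K$ is Cohen-Macaulay, then so is $R^G$. A product of groups with disjoint supports has Cohen-Macaulay invariants if each factor does.
\end{prop}

In the first situation the relative trace makes $R^G$ a direct summand of the finite $R^G$-module $R^K$. In the second, the ring of invariants is a tensor product over $k$ of Cohen-Macaulay graded rings.

\section{A local cohomology formula for permutation invariants}\label{lcsec}

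The ring $k[B_n]^G$ is a degeneration of $R^G$, as is implicit in [GS]. We show that this degeneration does not change the size of local cohomology. The method is the one used by Conca and Varbaro [CV] for square-free initial ideals; see [KK] and [MQ] for the underlying property of Frobenius split rings. Since $k[B_n]^G$ is not presented by a monomial ideal, we give the argument in full. The top local cohomology of $R^G$ was computed by Maithani in [Ma].

\begin{thm}\label{hochster}
For every $i$, the modules $H^i_\mm (R^G)$ and $H^i_\mm (k[B_n]^G)$ have the same Hilbert function.
\end{thm}

\proof
Both sides are compatible with field extension, so assume $k=\FF_p$. For $\alpha\in {\mathbb N}^n$ let $w(\alpha )=\sum_{i<j}\max (\alpha_i,\alpha_j)$, and let $u^\alpha =t^{w(\alpha )}x^\alpha\in R[t]$. We have $w(\alpha +\beta )\le w(\alpha )+w(\beta )$, with equality exactly when no $i,j$ satisfy both $\alpha_i<\alpha_j$ and $\beta_i>\beta_j$. Hence the $u^\alpha$ are a $k[t]$-basis of a subalgebra $D$ of $R[t]$, with
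$$D/(t-1)D=R,\qquad D/tD=k[B_n].$$
In the second identification, $u^\alpha$ is the product of the variables $y_U$ for the nonempty sets $U=\{ j:\alpha_j\ge r\}$, $r\ge 1$. The group $G$ permutes the $u^\alpha$, so the orbit sums are a $k[t]$-basis of $E=D^G$. Thus $E/(t-1)E=R^G$ and $E/tE=k[B_n]^G$.

Let $\theta_j$ be the sum of the $u^\alpha$ over the 0-1 vectors with $j$ ones. Modulo $t-1$, these are the elementary symmetric polynomials. Modulo $t$, they are also a system of parameters, since $y_U^2=y_U\theta_{|U|}$. By the graded Nakayama lemma, $D$ and hence $E$ are finite over the polynomial ring $k[\theta ,t]=k[\theta_1,\dots ,\theta_n,t]$. Choose a finite free resolution $F_\bullet$ of $E$ over this ring, bigraded by degree in $x$ and degree in $t$. Fix $d$, and let $C_\bullet$ be the part of $x$-degree $-d$ in $F_\bullet\otimes_{k[\theta ]}H^n_\theta (k[\theta ])$. It is a bounded complex of finitely generated graded free $k[t]$-modules.

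For $0\ne f\in k[t]$, the complex $F_\bullet /fF_\bullet$ is a free resolution of $E/fE$ over $k[\theta ]$, because $E$ is free over $k[t]$. The \v Cech complex is a flat resolution of $H^n_\theta (k[\theta ])$, so $H^i_\theta (-)=\Tor^{k[\theta ]}_{n-i}(-,H^n_\theta (k[\theta ]))$. Therefore
$$H^i_\theta (E/fE)_{-d}=H_{n-i}(C_\bullet /fC_\bullet ).$$
Now $C_\bullet$ is a direct sum of complexes of the forms $k[t]$ and $k[t]\stackrel{t^r}{\longrightarrow}k[t]$ with $r\ge 0$. It suffices to exclude $r>0$, since then $f=t$ and $f=t-1$ give homology of the same dimension.

Let $H=H^i_\theta (E/tE)$, and let $H_s$ be the $E$-submodule generated by the image of the $s$-th power of the Frobenius action $\Fr$. We claim that $H_s=H$ for all $s$. Define $\phi$ on $k[B_n]$ by sending $u^\alpha$ to $u^{\alpha /p}$ if $p$ divides every entry of $\alpha$, and to $0$ otherwise. Then $\phi (1)=1$ and $\phi (bc^p)=\phi (b)c$. The map $\phi$ commutes with $G$, so it acts on $E/tE$, on its \v Cech complex, and on $H$, where $\phi (b\Fr \eta )=\phi (b)\eta$. Since $H$ is Artinian, $H_s=H_{s+1}$ for some $s$. Given $\eta\in H$, write $\Fr^s\eta =\sum b_j\Fr^{s+1}\eta_j$ and apply $\phi^s$ to get $\eta =\sum \phi^s(b_j)\Fr \eta_j$. Thus $H=H_1$, and iterating proves the claim.

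For $Q=p^s$, the $Q$-th power map on $E/tE$ factors as $E/tE\to E/t^QE\to E/tE$. By the claim, the $E$-linear map $H^i_\theta (E/t^QE)\to H^i_\theta (E/tE)$ is onto for every $i$. Consider a summand $k[t]\stackrel{t^r}{\longrightarrow}k[t]$ with $r>0$, and take $Q>r$. Its kernel modulo $t^Q$ is generated by $t^{Q-r}$, which maps to zero in its nonzero kernel modulo $t$. This contradicts surjectivity.
\EOP

Recall that a ring satisfies Serre's condition $({\rm S}_r)$ if its localization at each prime of height $h$ has depth at least $\min (r,h)$.

\begin{cor}\label{links}
The ring $R^G$ is Cohen-Macaulay if and only if $\Delta (B_n)/G$ is Cohen-Macaulay over $k$, and this holds if and only if $\tilde H^j(X_\pi )=0$ for all $\pi$ and all $j<\dim X_\pi$. The ring $R^G$ satisfies $({\rm S}_r)$ if and only if $\tilde H^j(X_\pi )=0$ for all $\pi$ and all $j<\min (r-1,\dim X_\pi )$.
\end{cor}

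\proof
The first statement is immediate from Proposition \ref{duval} and Theorem \ref{hochster}. For the second, let $\Gamma =R^{S_n}$. By the Auslander-Buchsbaum formula, the domain $R^G$ satisfies $({\rm S}_r)$ exactly when each nonzero module $\Ext^{n-i}_\Gamma (R^G,\Gamma )$ with $i<n$ has dimension at most $i-r$. Up to a shift, this module is the graded dual of $H^i_\mm (R^G)$. The number of positive $\alpha$ with $\pi (\alpha )=\pi$ and sum at most $d$ grows like $d^{|\pi |}$. Hence the dimension is the largest $|\pi |$ for which $\tilde H^{i-|\pi |-1}(X_\pi )\ne 0$. With $j=i-|\pi |-1$, the inequalities $i<n$ and $|\pi |\le i-r$ become $j<\dim X_\pi$ and $j\ge r-1$.
\EOP

\begin{rk}\label{easy}
{\rm
If $p$ does not divide $|G_\pi |$, then $\tilde H^j(X_\pi )=\tilde H^j(\Sigma_\pi )^{G_\pi}$ vanishes below the top degree. If $\rho$ is the partition into orbits of $G_\pi$, then $G_\rho =G_\pi$ and $X_\pi$ is an iterated suspension of $X_\rho$. So in Corollary \ref{links} it is enough to test those $\pi$ for which $p$ divides $|G_\pi |$ and the blocks are the orbits of $G_\pi$.
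}
\end{rk}

\section{Two obstructions in the links of $\Delta (B_n)/G$}\label{obsec}

\subsection{Elements of order $p$ with minimal support}

\begin{defn}
An element $a\in G$ of order $p$ is an {\bf atom} if every element of order $p$ in $G_{\pi (a)}$ has the same support as $a$. Let $q(a)$ be its number of cycles of length $p$, and let $e(a)$ be the number of powers of $a$ which are conjugate to $a$ in $G_{\pi (a)}$. We say that $G$ satisfies the {\bf atom condition} if
$$q(a)(p-1)\le 2e(a)$$
for every atom $a$.
\end{defn}

The number $e(a)$ is the order of the group of automorphisms of $\langle a\rangle$ induced by its normalizer in $G_{\pi (a)}$, so it divides $p-1$. Conjugates and nontrivial powers of atoms are atoms.

\begin{lem}\label{atoms}
If $a$ is an atom, then $\langle a\rangle$ is a Sylow $p$-subgroup of $G_{\pi (a)}$. Every element $g\in G$ of order $p$ is a product of atoms lying in $G_{\pi (g)}$.
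\end{lem}

\proof
Let $c_1,\dots ,c_q$ be the nontrivial cycles of $g$, and let $C=G\cap\langle c_1,\dots ,c_q\rangle$. A Sylow $p$-subgroup of $G_{\pi (g)}$ containing $g$ induces $\langle c_i\rangle$ on the support of $c_i$, so it equals $C$. If $g$ is an atom, then the projection $C\to\langle c_1\rangle$ is injective, and $C=\langle g\rangle$.

In general, choose $a\ne 1$ in $C$ with support of least size. Each element of order $p$ in $G_{\pi (a)}\le G_{\pi (g)}$ is conjugate into $C$, so $a$ is an atom. For a suitable $i$, the element $ga^i\in C$ has fewer nontrivial cycles than $g$, and we finish by induction.
\EOP

The next proposition shows that the atom condition is necessary for the Cohen-Macaulay property. This necessity also follows by combining Kemper's depth formula [Ke2, Theorem 3.3] with his theorem that the property passes to point stabilizers [Ke3].

\begin{prop}\label{rankone}
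Let $a$ be an atom, and put $q=q(a)$ and $e=e(a)$. Then $X_{\pi (a)}$ has dimension $q(p-1)-1$. For $j$ below this dimension, $\tilde H^j(X_{\pi (a)})\ne 0$ exactly when $j>0$ and $j\equiv 0$ or $-1$ modulo $2e$. In particular, there is reduced cohomology below the top degree if and only if $q(p-1)>2e$, and it then begins in degree $2e-1\le 2p-3$.
\end{prop}

\proof
Write $\pi =\pi (a)$. The element $a$ has no fixed point on $\Sigma_\pi$. By Lemma \ref{atoms}, every subgroup of order $p$ in $G_\pi$ is conjugate to $\langle a\rangle$, so all stabilizers of points of $\Sigma_\pi$ have order prime to $p$. Hence $H^*(X_\pi )$ is the equivariant cohomology of $\Sigma_\pi$, and this agrees with the group cohomology $H^*(G_\pi )$ in degrees below the dimension of the sphere (see [Br, VII.7]).

Since the Sylow subgroup $\langle a\rangle$ has order $p$, the stable element theorem [Br, III.10] identifies $H^*(G_\pi )$ with the part of $H^*(\langle a\rangle )$ fixed by the normalizer. For $i\ge 1$, the spaces $H^{2i-1}(\langle a\rangle )$ and $H^{2i}(\langle a\rangle )$ are one-dimensional, and the automorphism $a\mapsto a^u$ acts on both by $u^i$. They are fixed exactly when $e$ divides $i$.
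\EOP

\subsection{An obstruction in characteristic two}

For $p=2$, the group generated by a 4-cycle satisfies the atom condition, so a second obstruction is needed. Blum-Smith and Marques produce some bad prime for $G\ne N$ by choosing an element of $G\setminus N$ whose partition into cycles is as fine as possible [BM]. We make the same choice among elements of 2-power order.

\begin{prop}\label{two}
If $p=2$ and $[G:N]$ is even, then there is a partition $\pi$ with $\dim X_\pi\ge 2$ and $H^1(X_\pi )\ne 0$.
\end{prop}

\proof
Among the elements of 2-power order in $G\setminus N$, choose $g$ so that $\pi =\pi (g)$ has as many blocks as possible. A nonidentity permutation with at least $n-2$ cycles is a transposition, a double transposition or a 3-cycle, so $\dim X_\pi\ge 2$. By the choice of $g$, every $h\in G_\pi\setminus N$ of 2-power order has $\pi (h)=\pi$.

Let $P$ be a Sylow 2-subgroup of $G_\pi$ containing $g$, and let $T$ be a block of $\pi$ with more than one point. Then $P$ is transitive on $T$. A maximal subgroup $P_0$ of $P$ containing the stabilizer of a point of $T$ has index 2 and is intransitive on $T$. No element of $P_0$ has $T$ as a cycle, so $P_0=P\cap N$. Thus $G_\pi /(G_\pi\cap N)$ has twice odd order, and the sign of its regular representation is nontrivial. We obtain a subgroup $H$ of index 2 in $G_\pi$ containing $G_\pi\cap N$.

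Suppose that $h\in G_\pi\setminus H$ fixes a point of $\Sigma_\pi$. Replacing $h$ by an odd power, we may assume that it has 2-power order. Then $\pi (h)=\pi$, so the fixed vector is constant on each block and hence zero, a contradiction. Therefore $G_\pi /H$ acts freely on the connected space $\Sigma_\pi /H$. So $X_\pi$ has a connected double cover, and $H^1(X_\pi )\ne 0$.
\EOP

\section{A structure theorem for odd primes}\label{structsec}

Throughout this section, $p$ is odd and $G$ satisfies the atom condition. First we attach a basic group to each atom and show that atoms in a common $p$-subgroup cannot partly overlap. Then we build a product of basic groups which contains a given Sylow subgroup.

\subsection{How atoms overlap}

Since $e(a)\le p-1$, every atom has $q(a)\le 2$. If $q(a)=1$, identify the support with $\FF_p$ so that $a$ is a translation. The normalizer of $\langle a\rangle$ in $G_{\pi (a)}$ is then a subgroup of $\Aff_p$ of order $pe(a)\ge p(p-1)/2$. It therefore contains $\Aff_p^+$, and we denote this copy of $\Aff_p^+$ by $F(a)$. If $q(a)=2$, let $F(a)$ be the whole normalizer of $\langle a\rangle$ in $G_{\pi (a)}$. In both cases $F(a)$ has the same support as $a$ and depends only on $\langle a\rangle$, and $F(gag^{-1})=gF(a)g^{-1}$ for $g\in G$.

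\begin{lem}\label{double}
If $q(a)=2$, then $F(a)$ is a copy of $\Aff_p^{(2)}$.
\end{lem}

\proof
Write $a=cd$ as a product of disjoint cycles. The centralizer of $a$ in $G_{\pi (a)}$ lies in $\langle c,d\rangle$, so it is $\langle a\rangle$ by Lemma \ref{atoms}. As $e(a)=p-1$, the group $F(a)$ has order $p(p-1)$. An element of $F(a)$ which is trivial on the support of one cycle centralizes $a$, so it is the identity. Hence $F(a)$ acts faithfully as $\Aff_p$ on the support of each cycle. The stabilizer of a point in the first support has order $p-1$, so it is also the stabilizer of a point in the second. Thus the two actions are equivalent.
\EOP

\begin{lem}\label{disjoint}
If two atoms $a,b$ generate a $p$-group, then their supports are disjoint or $\langle a\rangle =\langle b\rangle$.
\end{lem}

\proof
Suppose that $\langle a,b\rangle$ has an orbit of size at least $p^2$. A maximal subgroup containing the stabilizer of a point of this orbit is normal, so it contains the stabilizers of all its points. One of $a,b$ lies outside this subgroup, and it moves every point of the orbit. This is impossible, since $2p<p^2$. Thus all orbits have size 1 or $p$, so a cycle of $a$ and a cycle of $b$ are either disjoint or powers of one another.

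Assume that the supports meet. After replacing $b$ by a power, we may write $a=cd$ and $b=cd'$, where $c$ is a $p$-cycle and each of $d,d'$ is trivial or is a $p$-cycle disjoint from $c$. If $c\in G$, then $a=c=b$ by the definition of an atom. So suppose $c\notin G$, which makes $d$ and $d'$ nontrivial. If they have the same support, then $a^{-1}b=d^{-1}d'$ lies in $G_{\pi (a)}$, has order dividing $p$ and has smaller support than $a$. Hence $a=b$. If their supports are disjoint, use Lemma \ref{double} to choose $s\in F(a)$ inverting $a$. Then $s$ inverts $c$ and commutes with $d'$. So $G$ contains $b(sbs^{-1})^{-1}=c^2$ and hence $c$, a contradiction.
\EOP

\subsection{Enclosing a Sylow subgroup in a product of basic groups}

\begin{thm}\label{structure}
If $p$ is odd and $G$ satisfies the atom condition, then each Sylow $p$-subgroup $P$ of $G$ lies in a subgroup $K\le G$ which is a product of basic groups with disjoint supports.
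\end{thm}

\proof
Let $\rho$ be the partition into orbits of $P$. For $g\in G_\rho$ we have $G_{\pi (g)}\le G_\rho$, so $G_\rho$ also satisfies the atom condition. Replacing $G$ by $G_\rho$, we may assume that $G$ and $P$ have the same orbits. In particular, the size of every orbit is a power of $p$. Let $M$ be the normal subgroup of $G$ generated by the atoms. We will construct $K$ so that it is normalized by $P$ and contains $P\cap M$, and then show that it contains $P$.

Step 1: The orbits met by an atom. Let $O$ be an orbit which meets the support of an atom $a$. Every atom is conjugate into $P$, so we may take $a\in P$. The translates under $P$ of the support of $a$ cover $O$. By Lemma \ref{disjoint}, any two of them are equal or disjoint, and every atom in $P$ which moves a point of $O$ has one of them as its support. It follows that every atom of $G$ which moves a point of $O$ moves exactly as many points of each orbit as $a$ does.

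If $a$ had two nontrivial cycles, both in $O$, then $2p$ would divide the odd number $|O|$. So the union $Y$ of the orbits met by the support of $a$ has one of two forms:
\begin{enumerate}
\item $Y=O$, and every atom which moves a point of $Y$ is a $p$-cycle;
\item $Y=O\cup O'$, and every atom which moves a point of $Y$ has one $p$-cycle in $O$ and one in the orbit $O'\ne O$.
\end{enumerate}
Distinct sets $Y$ are disjoint. In each we keep one orbit labelled $O$. The atoms supported in $Y$ generate a normal subgroup $M_Y$ of $G$, and $M$ is the direct product of these. Since $P\cap M_Y$ is a Sylow subgroup of $M_Y$, we have $P\cap M=\prod_Y(P\cap M_Y)$.

Step 2: The groups $M_Y$. We first check that $M_Y$ acts faithfully on each orbit in $Y$. Only case (2) needs an argument. The elements of $G$ supported in $O'$ form a normal subgroup. It contains no atom, so its order is prime to $p$ by Lemma \ref{atoms}. Its orbits on $O'$ have a common size, which divides both this order and $|O'|$. So the subgroup is trivial, and the same holds with $O$ in place of $O'$.

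The image of $M_Y$ on $O$ is generated by $p$-cycles. Each of them is supported in one orbit $T$ of $M_Y$, so the image is the direct product of the groups $L_T$ induced on these orbits. By normality the sets $T$ have a common size $m\ge p$, which is a power of $p$. Each $L_T$ is primitive, because it is transitive and generated by $p$-cycles, and a $p$-cycle cannot move a block of size at least 2 in a block system. If $m>p$, then $m\ge p^2\ge p+3$, and $L_T$ is the alternating group on $T$ by Theorem \ref{jordan}. In case (2), the same description applies to $O'$, with orbits of some size $m'$.

Step 3: Choosing the basic groups. For each $Y$ we choose basic subgroups of $G$ with disjoint supports in $Y$, which are permuted by $P$ under conjugation and whose product contains $P\cap M_Y$.

Suppose $m=p$. By Step 1, the atoms in $P\cap M_Y$ generate $r=|O|/p$ cyclic groups with disjoint supports. Since $M_Y$ embeds in $(S_p)^r$, the product of these is all of $P\cap M_Y$. We choose the $r$ corresponding groups $F(a)$.

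Suppose $m>p$. In case (1), we choose the alternating groups $L_T$. In case (2), the Sylow $p$-subgroups of $M_Y$ are nonabelian, so $m'>p$ as well. Both $O$ and $O'$ then exhibit $M_Y$ as a direct product of nonabelian simple groups, and in each description the factors are its minimal normal subgroups. So each factor $J$ has a support $T\cup T'$, with $T\subseteq O$ and $T'\subseteq O'$, and it acts faithfully as the alternating group on each part. Hence $m=m'\ge 9$. Every automorphism of $A_m$ is conjugation by a unique element of $S_m$, so there is a unique $J$-equivariant bijection $T\to T'$. By uniqueness, it is equivariant for the normalizer of $J$ in $G$.

Now take an atom $a$ which moves a point of $T$. Its image on $O$ lies in $L_T$, so $a\in J$. The group $F(a)$ is supported in $T\cup T'$ and preserves $T$, so it normalizes $J$ and respects the bijection. By Lemma \ref{double}, it induces an odd permutation of $T$. Thus $JF(a)$ is the full copy of $S_m^{(2)}$ determined by the bijection. It depends only on $J$, and we choose these groups.

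Let $\mathcal F$ be the set of all groups chosen, and let $K$ be their product. Then $P$ normalizes $K$ and $P\cap M\le K$.

Step 4: $K$ contains $P$. Each $F\in\mathcal F$ has one nontrivial orbit $T_F$ inside an orbit labelled $O$, and it acts faithfully on $T_F$. If $|T_F|>p$, call every linear ordering of $T_F$ a frame for $F$. If $|T_F|=p$, let the frames be the $p(p-1)$ orderings $(v,av,\dots ,a^{p-1}v)$ with $v\in T_F$ and $a\in F$ of order $p$. In every case $F$ acts freely on its frames, with one or two orbits.

Let $\Phi$ be the set of all ways to choose one frame for each $F\in\mathcal F$. The group $PK$ acts on $\Phi$. Its normal subgroup $K$ acts freely, and the number of $K$-orbits is a power of 2. Since $p$ is odd, $P$ preserves one of these orbits. If $Q$ is the stabilizer in $PK$ of a point in that orbit, then $PK=QK$ and $Q\cap K=1$. In particular, $Q\cong P/(P\cap K)$ is a $p$-group.

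Suppose that $Q$ has an element $h$ of order $p$. Some conjugate of $h$ in $PK$ lies in $P$, and by Lemma \ref{atoms} this conjugate lies in $P\cap M\le K$. Then $h\in K$, a contradiction. So $Q=1$ and $P\le K$.
\EOP

\section{Deciding when $k[x_1,\dots ,x_n]^G$ is Cohen-Macaulay}\label{mainsec}

\begin{thm}\label{main}
Let $G\le S_n$ and let $k$ be a field of characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $k[x_1,\dots ,x_n]^G$ is Cohen-Macaulay.
\item[(b)] $\Delta (B_n)/G$ is Cohen-Macaulay over $k$.
\item[(c)] $k[x_1,\dots ,x_n]^G$ satisfies Serre's condition $({\rm S}_{2p-1})$.
\end{enumerate}
If $p=2$ or $p=3$, they are equivalent to the following.
\begin{enumerate}
\item[(d)] The transpositions, double transpositions and 3-cycles in $G$ generate a subgroup of index prime to $p$.
\end{enumerate}
If $p$ is odd, they are equivalent to each of the following.
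\begin{enumerate}
\item[(e)] $G$ satisfies the atom condition.
\item[(f)] $G$ has a subgroup of index prime to $p$ which is a (possibly empty) product of basic groups with disjoint supports.
\end{enumerate}
\end{thm}

\proof
Corollary \ref{links} shows that (a) and (b) are equivalent, and (a) clearly implies (c). For every $p$, (d) implies (a) by Theorem \ref{bm} and Proposition \ref{standard}. By Corollary \ref{links}, condition (c) says that $\tilde H^j(X_\pi )=0$ whenever $j\le 2p-3$ and $j<\dim X_\pi$. For $p=2$ this gives (d) by Proposition \ref{two}, which completes that case.

For odd $p$, (c) implies (e) by Proposition \ref{rankone}, and (e) implies (f) by Theorem \ref{structure}. To deduce (a) from (f), it suffices by Proposition \ref{standard} to treat a basic group acting on its support. The groups $A_m$ and $S_m^{(2)}$ are generated by 3-cycles and by double transpositions, respectively, so Theorem \ref{bm} applies. For $\Aff_p^+$ and $\Aff_p^{(2)}$, which are also covered by [Ke2], Remark \ref{easy} leaves only the partition $\pi (a)$ to test, where $a$ has order $p$. This $a$ is an atom, with $(q(a),e(a))$ equal to $(1,(p-1)/2)$ and $(2,p-1)$, respectively. So Proposition \ref{rankone} gives the required vanishing.

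Finally, $\Aff_3^+=A_3$ and $\Aff_3^{(2)}=S_3^{(2)}$. So for $p=3$ every basic subgroup of $G$ lies in $N$, and (f) implies (d).
\EOP

\begin{rk}
{\rm
For $p\ge 5$, each nonidentity element of $\Aff_p^{(2)}$ moves at least 8 points. This group has $N=1$, so it satisfies (a) but not (d). Also, the number $2p-1$ in (c) cannot be lowered for any $p$. Indeed, let $S_p$ act simultaneously on three copies of $[p]$. The only partition to test is that of an atom with $q=3$ and $e=p-1$. By Proposition \ref{rankone} and Corollary \ref{links}, the ring of invariants satisfies $({\rm S}_{2p-2})$ and is not Cohen-Macaulay.
}
\end{rk}

\begin{cor}
Let $p$ be odd and let $G$ be transitive of degree $n=p^j$ with $j\ge 2$. Then $R^G$ is Cohen-Macaulay if and only if $G$ is $A_n$ or $S_n$.
\end{cor}

\proof
A subgroup of index prime to $p$ contains a Sylow $p$-subgroup, and this is transitive because $n$ is a power of $p$. The only transitive product of basic groups of degree $n$ is $A_n$.
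\EOP

\begin{examp}
\rm
Consider the wreath products $S_l\wr S_m$ studied in [He1], [He2], acting on an array with $m$ rows of length $l$. If $l\le 2$, then $G=N$. If $m<p$, then $(S_l)^m\le N$ has index prime to $p$. In the remaining cases, let $a$ cycle $p$ of the rows while preserving each column. Then $G_{\pi (a)}$ is the group $S_p$ permuting these rows, so $a$ is an atom with $q(a)=l\ge 3$, and Proposition \ref{rankone} applies. Hence both the ring of invariants and the complex $\Delta (B_{lm})/S_l\wr S_m$ are Cohen-Macaulay over $k$ exactly when $l\le 2$ or $m<p$.
\end{examp}

\section{Applications to monomial groups and to $F$-rationality}\label{appsec}

\subsection{Monomial groups and the non-Cohen-Macaulay locus}

Suppose that $k$ is algebraically closed and that a finite group $G$ acts linearly on $k^n$. The completion of $R^G$ at the image of a point $v$ is isomorphic to the completion of $R^{G_v}$ at the origin, where $G_v$ is the stabilizer of $v$. So $R^G$ is Cohen-Macaulay at the image of $v$ if and only if $R^{G_v}$ is Cohen-Macaulay (see [Ke3]).

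\begin{cor}
Let $G\le S_n$ and let $k$ be algebraically closed of odd characteristic $p$. The non-Cohen-Macaulay locus of $k^n/G$ is the image of the union of the fixed spaces of the atoms $a$ with $q(a)(p-1)>2e(a)$.
\end{cor}

\proof
The atoms of $G_v=G_{\pi (v)}$ are the atoms of $G$ which fix $v$, and they have the same values of $q$ and $e$ in both groups. Apply Theorem \ref{main} to $G_v$.
\EOP

Next let $G$ be a finite group of monomial matrices over any field $k$ of characteristic $p$, and let $P$ be a Sylow $p$-subgroup. An element of $P$ which preserves the line $kx_i$ fixes $x_i$, since $k$ has no nontrivial $p$-th roots of unity. Thus we may rescale the variables so that $P$ permutes them.

\begin{cor}
After this rescaling, $R^G$ is Cohen-Macaulay if and only if the permutation group $G\cap S_n$ satisfies the conditions of Theorem \ref{main}.
\end{cor}

\proof
We may assume that $k$ is algebraically closed. The group $G\cap S_n$ is the stabilizer of $(1,\dots ,1)$, which gives necessity. It contains $P$, so the relative trace gives sufficiency as in Proposition \ref{standard}.
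\EOP

\begin{qn}
Does $({\rm S}_{2p-1})$ imply the Cohen-Macaulay property for the invariants of every representation in which a Sylow $p$-subgroup permutes a basis?
\end{qn}

\subsection{$F$-rational rings of permutation invariants}

We return to $G\le S_n$. Recall that a ring is {\bf $F$-rational} if its parameter ideals are tightly closed; we use the basic properties given in [BH, Chapter 10]. Hashimoto [Ha] found, for $p\ge 5$, rings of permutation invariants which are $F$-rational but not $F$-regular. Maithani proved in [Ma] that $R^G$ is a direct summand of $R$ exactly when the transpositions in $G$ generate a subgroup of index prime to $p$. He also showed that the canonical module of $R^G$ is free when $p=2$, and that for odd $p$ it is $R_{\sgn}(-n)$, where $R_{\sgn}$ consists of the $f\in R$ with $gf=\sgn (g)f$ for all $g\in G$. Together with Theorem \ref{main}, these facts give all of the $F$-rational cases.

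\begin{thm}
The following are equivalent.
\begin{enumerate}
\item[(i)] $k[x_1,\dots ,x_n]^G$ is $F$-rational.
\item[(ii)] The ring $k[x_1,\dots ,x_n,x_1',\dots ,x_n']^G$ of invariants in two sets of variables is Cohen-Macaulay.
\item[(iii)] $G$ has a subgroup of index prime to $p$ which is a product of symmetric groups and copies of $\Aff_p$ with disjoint supports.
\end{enumerate}
\end{thm}

\proof
The groups $S_m^{(2)}$, for any $m$, and $\Aff_p^{(2)}$ have Cohen-Macaulay invariants, so (iii) implies (ii) by Proposition \ref{standard}. For the converse, apply Theorem \ref{main} to $G^{(2)}$. This group has no transpositions or 3-cycles, and its double transpositions come from the transpositions of $G$. That settles $p=2$. For odd $p$, it has no $p$-cycles, so its basic subgroups come from subgroups $S_m$ and $\Aff_p$ of $G$.

Let $p=2$. Since $\Aff_2=S_2$, condition (iii) says that $R^G$ is a direct summand of $R$, which implies (i). Conversely, (i) makes $R^G$ Cohen-Macaulay with free canonical module. A Gorenstein $F$-rational ring is $F$-regular, so it is a direct summand of its finite extension $R$.

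Now let $p$ be odd. The group $G^{(2)}$ has the same atoms as $G$, with $q$ doubled and $e$ unchanged. So (ii) holds exactly when
\begin{equation}\label{star}
q(a)=1\ \hbox{ and }\ e(a)=p-1\ \hbox{ for every atom $a$ of $G$.}
\end{equation}
Both (i) and (\ref{star}) imply that $R^G$ is Cohen-Macaulay, so we assume this from now on.

The tight closure of an ideal $I$ of $R^G$ is $IR\cap R^G$, because $R$ is a regular finite extension. The graded Cohen-Macaulay ring $R^G$ is $F$-rational exactly when the ideal generated by the elementary symmetric polynomials is tightly closed. Since $R^G$ and $R$ are free over $\Gamma =R^{S_n}$, this is equivalent to surjectivity of the restriction map
$$\Hom_\Gamma (R,\Gamma )\longrightarrow \Hom_\Gamma (R^G,\Gamma ).$$
Let $\delta =\prod_{i<j}(x_i-x_j)$ and $\partial =\delta^{-1}\sum_{w\in S_n}\sgn (w)w$. The source is a free $R$-module generated by the divided difference operator $\partial$. Let $\tau =\sum_{g\in G}\sgn (g)g$. For $f\in R$ and $h\in R^G$,
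$$\delta\,\partial (fh)=\sum_{w\in S_n/G}\sgn (w)\, w(\tau f)\, w(h).$$
The embeddings $h\mapsto w(h)$ are distinct and hence linearly independent, so $\partial (f\,\cdot\,)$ vanishes on $R^G$ exactly when $\tau f=0$. When source and target are graded as canonical modules, the image is therefore isomorphic to $\tau (R)(-n)$, while the target is isomorphic to $R_{\sgn}(-n)$. Comparing Hilbert functions, (i) holds exactly when $\tau (R)=R_{\sgn}$.

A basis of $R_{\sgn}$ is given by the signed orbit sums of the monomials $x^\alpha$ with $G_{\pi (\alpha )}\le A_n$. For such a monomial, $\tau x^\alpha$ is $|G_{\pi (\alpha )}|$ times its signed orbit sum, and $\tau$ kills all other monomials. So (i) holds exactly when every $G_\pi$ of order divisible by $p$ contains an odd permutation. By Lemma \ref{atoms}, it is enough to test the groups $G_{\pi (a)}$ for atoms $a$. Since $\langle a\rangle$ is a Sylow subgroup of $G_{\pi (a)}\cap A_n$, the Frattini argument shows that $G_{\pi (a)}$ contains an odd permutation if and only if the normalizer of $\langle a\rangle$ in it does. By Section \ref{structsec}, this normalizer is $\Aff_p^+$, $\Aff_p$ or $\Aff_p^{(2)}$. Only $\Aff_p$ contains an odd permutation, so (i) is equivalent to (\ref{star}).
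\EOP

\end{document}
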